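\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The second gap in dimension four]{The Second Gap for Minimal
Hypersurfaces of $\mathbb S^5$ with a Constant Number of Principal
Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53C24.}
\keywords{Minimal hypersurface, constant scalar curvature, Chern
conjecture, second gap, Weyl tensor.}

\begin{abstract}
Let $M^n$ be a closed minimal hypersurface of $\mathbb S^{n+1}$ whose
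second fundamental form has constant squared norm $S>n$. The second gap
conjecture asserts that $S\ge2n$. Peng and Terng proved it for $n=3$.
For $n=4$ it is known if the sum of the cubes of the principal
curvatures is constant. We prove it for $n=4$ when the number of
distinct principal curvatures is constant, with no assumption on their
higher symmetric functions, and we obtain the stronger bound $S>9$. The
same bound holds whenever the points with a principal curvature of
multiplicity two form a set of zero two-dimensional measure. The proof
uses a divergence identity with the weight $|W|^{2/3}$, where $W$ is the
Weyl tensor, and extends to constant mean curvature.
\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a closed connected minimal hypersurface immersed in the
unit sphere $\mathbb S^{n+1}$, with principal curvatures
$\lambda_1,\dots,\lambda_n$. Put
\[
 S=\sum_i\lambda_i^2,\qquad f_k=\sum_i\lambda_i^k.
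\]
The scalar curvature of $M$ is $R=n(n-1)-S$, so $R$ is constant exactly
when $S$ is. Chern's conjecture \cite{CdCK} states that, for each $n$,
the possible constant values of $S$ form a discrete set. Its strong form
states that $M$ is isoparametric whenever $S$ is constant.

\smallskip

By the work of Simons \cite{Simons}, Chern--do Carmo--Kobayashi
\cite{CdCK} and Lawson \cite{Lawson}, the first two values are $S=0$ and
$S=n$. They belong to the equator and to the Clifford hypersurfaces.
The question of the next value goes back to Peng and Terng \cite{PT}.

\smallskip
\noindent{\bf Conjecture} (second gap):
Let $M^n$ be a closed minimal hypersurface of $\mathbb S^{n+1}$ with
constant $S>n$. Then $S\ge2n$.
\smallskip

Peng and Terng \cite{PT} showed that $S>n+\frac1{12n}$, and they proved
the conjecture for $n=3$. Yang--Cheng \cite{YC} and Suh--Yang \cite{SY}
raised the general lower bound to $\frac43n$ and $\frac{10}7n$. For $n=3$
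the strong form of Chern's conjecture is a theorem of Chang
\cite{Chang1}; the case $R\ge0$ is due to de Almeida and Brito \cite{AB}.

\smallskip

In dimension $n=4$ the isoparametric values of $S$ are $0$, $4$ and $12$.
Classification results are available when one more symmetric function of
the principal curvatures is constant. The case $f_3=0$ was treated by
Lusala--Scherfner--Sousa \cite{LSS} for $R\ge0$, and by Deng--Gu--Wei
\cite{DGW} in general. Tang, Wei and Yan \cite{TWY} proved that $M^4$ is
isoparametric if $R\ge0$, $f_3$ is constant, and the four principal
curvatures are distinct everywhere. Tang and Yan \cite{TY} removed the
last hypothesis. Without any condition on $f_3$, Chang \cite{Chang2}
settled the case of three distinct principal curvatures everywhere. We
consider the next case, that of four distinct principal curvatures, where
both $f_3$ and $f_4$ may vary independently. We also allow the principal
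curvatures to meet along a small set. Let
\[
 \Gamma=\{p\in M:\ \text{some principal curvature at $p$ has
 multiplicity exactly two}\},
\]
and let $\mathcal H^2$ denote two-dimensional Hausdorff measure.

\begin{theorem}\label{main}
Let $M^4$ be a closed connected minimal hypersurface of $\mathbb S^5$
with constant $S>4$. If $\mathcal H^2(\Gamma)=0$, and in particular if the
four principal curvatures are distinct everywhere, then
\[
 S>9.
\]
\end{theorem}

Together with Chang's theorem \cite{Chang2}, this has the following
consequence.

\begin{corollary}\label{cor}
Let $M^4$ be a closed connected minimal hypersurface of $\mathbb S^5$
with constant scalar curvature and a constant number of distinct
principal curvatures. Then $S=0$, $S=4$ or $S>9$. Hence the second gap
conjecture holds for these hypersurfaces.
\end{corollary}

We do not prove the conjecture for all hypersurfaces of $\mathbb S^5$,
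because our argument needs the hypothesis on $\Gamma$; see
Remark~\ref{rem:hyp}. Nor do we reach the value $12$ predicted by the
strong form of Chern's conjecture. What Theorem~\ref{main} says in
general is that a counterexample with $n=4$ would have a double principal
curvature on a set of dimension at least two.

The argument is divided into three parts. In Section~\ref{sec:div} we
multiply the vector field of de Almeida and Brito by $|W|^{2/3}$. When
$f_3$ is not constant, the divergence of the original field has poles of
both signs where two principal curvatures approach each other. The weight
cancels these poles, and what is left is bounded below by a multiple of
the gradient term in Simons' identity. In Section~\ref{sec:flux}, real analyticity
shows that the weighted field has no flux into the set where principal
curvatures coincide. In Section~\ref{sec:gap} we integrate, and obtain
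Theorem~\ref{main} as the case $H=0$ of a result for constant mean
curvature $H$.

\section{Preliminaries}\label{sec:pre}

This section fixes the notation, recalls the divergence formula for a
principal frame, and states the results that we quote.

Let $M^4$ be a closed connected hypersurface immersed in $\mathbb S^5$,
with constant mean curvature $H$ and constant scalar curvature $R$. Here
$H$ is the average of the principal curvatures. Passing to a double cover
if necessary, we assume that $M$ is oriented. Let $A$ be the trace-free
part of the shape operator, let $\lambda_1,\dots,\lambda_4$ be its
eigenvalues, and put $S=|A|^2$. For $H=0$ this agrees with the notation
of the introduction. The Gauss equation gives
\begin{equation}\label{gauss}
 R=12(1+H^2)-S,
\end{equation}
so $S$ is constant. Simons' identity \cite{Simons}, in the form given in
\cite{AdC}, then reads
\begin{equation}\label{simons}
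 |\nabla A|^2=S\bigl(S-4(1+H^2)\bigr)-4H\tr A^3.
\end{equation}
We also use Okumura's inequality \cite{Okumura},
\begin{equation}\label{okumura}
 |\tr A^3|\le\frac1{\sqrt3}S^{3/2}.
\end{equation}

Define
\begin{align*}
 P&=\prod_{i<j}(\lambda_i-\lambda_j)^2,\\
 D&=(\lambda_1-\lambda_2)^2(\lambda_3-\lambda_4)^2
   +(\lambda_1-\lambda_3)^2(\lambda_2-\lambda_4)^2
   +(\lambda_1-\lambda_4)^2(\lambda_2-\lambda_3)^2.
\end{align*}
Both are symmetric polynomials in the $\lambda_i$. A hypersurface of
constant mean curvature is real analytic, so $P$ and $D$ are real
analytic functions on $M$. The function $D$ vanishes exactly where three
of the $\lambda_i$ coincide. Therefore
\begin{equation}\label{Gamma}
 \Gamma=\{P=0\}\cap\{D>0\}.
\end{equation}
The Gauss equation also gives $|W|^2=\frac23D$, which explains the
geometric meaning of $D$ but is not needed in the proofs.

Put $M_0=\{P>0\}$. Near each point of $M_0$ there is an analytic
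orthonormal frame with $Ae_i=\lambda_ie_i$. By the Codazzi equation, the
components $h_{ijk}=\langle(\nabla_{e_k}A)e_i,e_j\rangle$ are symmetric in
all three indices. They satisfy
\begin{equation}\label{frame}
 e_k(\lambda_i)=h_{iik},\qquad
 \langle\nabla_{e_k}e_i,e_j\rangle=\frac{h_{ijk}}{\lambda_i-\lambda_j}
 \quad(i\ne j).
\end{equation}
For each $k$, let $\sigma_1^{(k)}$ and $\sigma_2^{(k)}$ be the first two
elementary symmetric functions of the three numbers
\[
 v_{ik}=\frac{h_{iik}}{\lambda_i-\lambda_k},\qquad i\ne k.
\]
By \eqref{frame}, $\dv e_k=-\sigma_1^{(k)}$, and
\begin{equation}\label{X}
 X:=\frac12\sum_k\bigl(\nabla_{e_k}e_k-(\dv e_k)e_k\bigr)
   =\sum_k\sigma_1^{(k)}e_k.
\end{equation}
This vector field does not depend on the order or the signs of the $e_k$,
so it is defined on all of $M_0$. Up to a constant factor, it is dual to
the differential form introduced by de Almeida and Brito \cite{AB} for
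$n=3$ and used in higher dimensions in \cite{LSS,TWY,TY}. We include the
standard computation of its divergence.

\begin{lemma}\label{lem:div}
On $M_0$,
\begin{equation}\label{divX}
 \dv X=\frac R2-\sum_k\sigma_2^{(k)}.
\end{equation}
\end{lemma}
\begin{proof}
Every vector field $Y$ satisfies
\[
 \dv\bigl(\nabla_YY-(\dv Y)Y\bigr)
 =\Ric(Y,Y)+\tr(\nabla Y\circ\nabla Y)-(\dv Y)^2.
\]
Take $Y=e_k$, sum over $k$, and use \eqref{frame}. This gives
\[
 2\dv X=R+\sum_k\sum_{i,j\ne k}
 \frac{h_{ijk}^2}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}
 -\sum_k\bigl(\sigma_1^{(k)}\bigr)^2.
\]
The terms with $i,j,k$ distinct cancel, because the cyclic sum of
$(\lambda_k-\lambda_i)^{-1}(\lambda_k-\lambda_j)^{-1}$ is zero. For each
$k$ there remains
$\sum_{i\ne k}v_{ik}^2-(\sigma_1^{(k)})^2=-2\sigma_2^{(k)}$.
\end{proof}

The flux estimate in Section~\ref{sec:flux} rests on the uniform
finiteness theorem for analytic maps.

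\begin{theorem}[Gabrielov; see {\cite[Theorem~3.14]{BM}}]\label{gab}
Let $\mathcal E\subset\mathbb R^p$ be a bounded semianalytic set, and let
$F$ be a real analytic map from a neighborhood of $\overline{\mathcal E}$
to $\mathbb R^q$. Then the number of connected components of
$\mathcal E\cap F^{-1}(w)$ is bounded independently of $w\in\mathbb R^q$.
\end{theorem}

The next result is used only for Corollary~\ref{cor}.

\begin{theorem}[Chang \cite{Chang2}]\label{chang}
A closed hypersurface of $\mathbb S^{n+1}$ with constant mean curvature,
constant scalar curvature and exactly three distinct principal curvatures
at every point is isoparametric.
\end{theorem}

\section{A weighted divergence inequality}\label{sec:div}

The purpose of this section is to prove the following pointwise estimate.

\begin{theorem}\label{thm:point}
On $M_0$,
\begin{equation}\label{point}
 \dv\bigl(D^{1/3}X\bigr)\ge
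 D^{1/3}\left(\frac R2-\frac3{10}\,\frac{|\nabla A|^2}S\right).
\end{equation}
The inequality is strict wherever $\nabla A\ne0$.
\end{theorem}

The power $2/3$ of the norm of the Weyl tensor is familiar from the
work of Derdzi\'nski \cite{Derdzinski} and Gursky--LeBrun \cite{GL} on
Einstein four-manifolds. Here it is singled out by an algebraic
cancellation.

\subsection{Cancellation of the poles}

By \eqref{X} and \eqref{divX},
\begin{equation}\label{weighted}
 \dv\bigl(D^{1/3}X\bigr)=D^{1/3}\Bigl(\frac R2+\sum_kQ_k\Bigr),
 \qquad
 Q_k=-\sigma_2^{(k)}+\frac13\,\sigma_1^{(k)}\,\frac{e_k(D)}D.
\end{equation}
We compare $Q_k$ with
\[
 N_k=h_{kkk}^2+3\sum_{i\ne k}h_{iik}^2.
\]
The symmetry of $h_{ijk}$ gives
\begin{equation}\label{norm}
 |\nabla A|^2=\sum_kN_k+6\sum_{i<j<k}h_{ijk}^2.
\end{equation}

The eigenvalues have not been ordered, so it suffices to consider $k=4$.
We write $Q$, $N$, $\sigma_1$, $\sigma_2$ for the corresponding
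quantities, and we denote the derivative along $e_4$ by a dot. Since
$\tr A=0$ and $\lambda_1,\lambda_2,\lambda_3$ are distinct, there are
local smooth functions $a$, $b>0$ and $\theta$ such that
\begin{equation}\label{coords}
 \lambda_4=\frac34a,\qquad
 \lambda_j=-\frac a4+2b\cos\theta_j,\qquad
 \theta_j=\theta+\frac{2\pi j}3\quad(j=1,2,3).
\end{equation}
Put
\[
 c=\cos3\theta,\qquad s=\sin3\theta,\qquad
 T=a^2+8b^2,\qquad E=a^2+2abc+b^2.
\]
Then $S=\frac34T$. Since $S$ is constant, $a\dot a+8b\dot b=0$. Hence there
are functions $x$ and $y$ with
\begin{equation}\label{xy}
 \dot a=8bx,\qquad \dot b=-ax,\qquad b\dot\theta=y.
\end{equation}

\begin{proposition}\label{prop:cancel}
We have $D=18b^2E$, so that $E>0$. Moreover,
\begin{align}
 N&=18\bigl(y^2+(a^2+4b^2)x^2\bigr),\label{N}\\
 EQ&=3y^2-16bs\,xy+(3T-8E)x^2.\label{Q}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1. The weight and the norm.}
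If $\{i,j,l\}=\{1,2,3\}$, then
\[
 \lambda_4-\lambda_j=a-2b\cos\theta_j,\qquad
 (\lambda_i-\lambda_l)^2=12b^2\sin^2\theta_j.
\]
Also,
\[
 \sum_j\sin^2\theta_j=\frac32,\qquad
 \sum_j\cos\theta_j\sin^2\theta_j=-\frac34c,\qquad
 \sum_j\cos^2\theta_j\sin^2\theta_j=\frac38.
\]
It follows that $D=18b^2E$. By \eqref{xy},
\[
 \dot E=16b(a+bc)x-2a(b+ac)x-6asy.
\]
Consequently,
\begin{equation}\label{Ddot}
 \frac{\dot D}D=-\frac2{bE}\,(\beta x+3abs\,y),\qquad
 \beta=a^3+3a^2bc-6ab^2-8b^3c.
\end{equation}
Differentiating \eqref{coords} gives
\begin{equation}\label{lamdot}
 \dot\lambda_4=6bx,\qquad
 \dot\lambda_j=-2bx+2\re\bigl((-ax+iy)e^{i\theta_j}\bigr).
\end{equation}
Thus $\sum_{j\le3}\dot\lambda_j^2=12b^2x^2+6(a^2x^2+y^2)$, and \eqref{N}
follows.

\smallskip
\emph{Step 2. The symmetric functions.}
For $\xi\in\mathbb R$ and $z\in\mathbb C$,
\begin{equation}\label{cubic}
 \prod_{j=1}^3\Bigl(\xi-2\re\bigl(ze^{i\theta_j}\bigr)\Bigr)
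 =\xi^3-3\xi|z|^2-2\re\bigl(z^3e^{3i\theta}\bigr).
\end{equation}
In particular,
\[
 \Pi:=\prod_{j=1}^3(\lambda_4-\lambda_j)=a^3-3ab^2-2b^3c.
\]
By the definition of $v_{j4}$,
\[
 \prod_{j=1}^3\bigl(\lambda_4-\lambda_j-t\dot\lambda_j\bigr)
 =\Pi\prod_{j=1}^3(1+tv_{j4})
 =\Pi\bigl(1+\sigma_1t+\sigma_2t^2+O(t^3)\bigr).
\]
By \eqref{lamdot}, the left side is \eqref{cubic} with $\xi=a+2tbx$ and
$z=b+t(-ax+iy)$. Comparing the coefficients of $t$ and $t^2$, we obtain
\begin{align}
 \Pi\sigma_1&=6b\,(\alpha x+bs\,y),\qquad \alpha=2a^2+abc-b^2,\label{s1}\\
 -\Pi\sigma_2&=3(a-2bc)y^2+12abs\,xy+3(a^3+2a^2bc-8ab^2)x^2.\label{s2}
\end{align}

\smallskip
\emph{Step 3. Division by $\Pi$.}
By \eqref{Ddot} and \eqref{s1},
\[
 \Pi EQ=-E\,\Pi\sigma_2-4(\alpha x+bs\,y)(\beta x+3abs\,y).
\]
Insert \eqref{s2}. Since $c^2+s^2=1$, the coefficient of $y^2$ is
\[
 3(a-2bc)E-12ab^2s^2=3(a^3-3ab^2-2b^3c)=3\Pi.
\]
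The coefficient of $xy$ is
\[
 4bs\,(3aE-3a\alpha-\beta)=4bs\,(-4a^3+12ab^2+8b^3c)=-16bs\,\Pi.
\]
For the coefficient of $x^2$, we expand
\begin{align*}
 (a^3+2a^2bc-8ab^2)E
 &=a^5+4a^4bc+(4c^2-7)a^3b^2-14a^2b^3c-8ab^4,\\
 \alpha\beta
 &=2a^5+7a^4bc+(3c^2-13)a^3b^2-25a^2b^3c\\
 &\qquad+(6-8c^2)ab^4+8b^5c.
\end{align*}
Three times the first expression minus four times the second is
\begin{align*}
 &-5a^5-16a^4bc+31a^3b^2+58a^2b^3c+(32c^2-48)ab^4-32b^5c\\
 &\qquad=(-5a^2-16abc+16b^2)\,\Pi=(3T-8E)\,\Pi.
\end{align*}
Since $\Pi\ne0$ on $M_0$, this proves \eqref{Q}.
\end{proof}

\begin{remark}
If the weight is $D^p$, the coefficient of $y^2$ in Step 3 becomes
$3\Pi+12(1-3p)ab^2s^2$. Thus $p=\frac13$ is the only exponent for which
the factor $\Pi$ cancels.
\end{remark}

\subsection{A lower bound for the quadratic form}

It remains to estimate the binary form \eqref{Q}.

\begin{proposition}\label{prop:bound}
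We have
\[
 Q+\frac3{10}\,\frac NS\ge0,
\]
with equality only if $N=0$.
\end{proposition}

\begin{proof}
By \eqref{N} and \eqref{Q}, the left side is unchanged when $(a,b,y)$ is
multiplied by a positive number and $x$ is kept fixed. We may therefore
assume that $T=1$. Then $S=\frac34$ and $a^2+4b^2=1-4b^2$, so
\begin{equation}\label{form}
 E\Bigl(Q+\frac3{10}\frac NS\Bigr)
 =\Bigl(3+\frac{36}5E\Bigr)y^2-16bs\,xy+Bx^2,
\end{equation}
where
\[
 B=3-\frac45E-\frac{144}5b^2E.
\]
Put $\tau=b^2s^2$. Since $8b^2\le T=1$, we have $0\le\tau\le\frac18$. The
form \eqref{form} is positive definite provided that
\begin{equation}\label{det}
 \Bigl(3+\frac{36}5E\Bigr)B-64\tau>0.
\end{equation}

The identity
\[
 \frac32T-E-9b^2-2b^2s^2=\frac12(a-2bc)^2
\]
shows that $9b^2\le\frac32-E-2\tau$. Hence
\[
 B\ge3-\frac{28}5E+\frac{16}5E^2+\frac{32}5E\tau.
\]
The left side of \eqref{det} is therefore at least
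\[
 L(\tau)=\Bigl(3+\frac{36}5E\Bigr)
 \Bigl(3-\frac{28}5E+\frac{16}5E^2+\frac{32}5E\tau\Bigr)-64\tau.
\]
For fixed $E>0$ this is an affine function of $\tau$, and
\begin{align*}
 L(0)&=\frac15\Bigl(3+\frac{36}5E\Bigr)\bigl(15-28E+16E^2\bigr),\\
 L\Bigl(\frac18\Bigr)&=1+\frac{12}{25}E\bigl(15-52E+48E^2\bigr).
\end{align*}
Both quadratic polynomials have discriminant $-176$, so both are positive.
Thus $L>0$ on $[0,\frac18]$, which proves \eqref{det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
By \eqref{norm},
\[
 \sum_kQ_k+\frac3{10}\frac{|\nabla A|^2}S
 =\sum_k\Bigl(Q_k+\frac3{10}\frac{N_k}S\Bigr)
  +\frac9{5S}\sum_{i<j<k}h_{ijk}^2.
\]
By Proposition~\ref{prop:bound}, the right side is nonnegative, and it
vanishes only if $\nabla A=0$. Now apply \eqref{weighted}.
\end{proof}

\section{Vanishing of the flux}\label{sec:flux}

If $M_0=M$, inequality \eqref{point} can be integrated directly. In
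general we exhaust $M_0$ by the compact sets $\{P\ge t\}$ and estimate the
boundary term. For a regular value $t>0$ of $P$, put $\Sigma_t=\{P=t\}$,
and let $\nu$ be a unit normal of $\Sigma_t$ in $M$.

Choose finitely many analytic charts of $M$, and a closed coordinate cube
inside each of them, so that the cubes cover $M$. Let $K$ be one of these
cubes, with coordinates $u^1,\dots,u^4$. Write $\pi_{pq}=(u^p,u^q)$ for the
coordinate projections, and $|\cdot|$ for Lebesgue measure in
$\mathbb R^2$.

\begin{lemma}\label{lem:proj}
There is a constant $C$ such that, for every regular value $t>0$ of $P$
and every compact set $U\subset K$,
\begin{equation}\label{proj}
 \int_{\Sigma_t\cap U}|\langle X,\nu\rangle|\,d\sigma
 \le C\sum_{p<q}\bigl|\pi_{pq}(\Sigma_t\cap U)\bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Identify $TM|_K$ with $K\times\mathbb R^4$, and let
\[
 \mathcal E=\{(u,e)\in K\times\mathbb R^4:\
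 P(u)>0,\ |e|_g^2=1,\ (A_ue)\wedge e=0\}.
\]
This is a bounded semianalytic subset of $\mathbb R^8$. It covers
$K\cap M_0$ with eight sheets, given locally by $\pm e_1,\dots,\pm e_4$.
Let $\mathcal E_t$ be the part of $\mathcal E$ over $\Sigma_t\cap U$.

For a local unit vector field $e$,
\[
 \bigl(\nabla_ee-(\dv e)e\bigr)^p
 =\sum_{q,r}\bigl(e^q\delta^p_r-e^p\delta^q_r\bigr)
   \frac{\partial e^r}{\partial u^q}+O(1),
\]
where the last term contains only Christoffel symbols and components of
$e$. The coefficient of $\partial e^r/\partial u^q$ is bounded and
antisymmetric in $p$ and $q$. Hence the contraction of this vector field
with the volume form is a linear combination, with bounded coefficients,
of the three-forms
\[
 du^p\wedge du^q\wedge de^r\qquad\text{and}\qquad
 du^p\wedge du^q\wedge du^r.
\]
By \eqref{X}, it follows that
\begin{equation}\label{forms}
 \int_{\Sigma_t\cap U}|\langle X,\nu\rangle|\,d\sigma
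 \le C_1\sum_{p<q}\sum_w\int_{\mathcal E_t}|du^p\wedge du^q\wedge dw|,
\end{equation}
where $w$ runs over the eight coordinates of $\mathbb R^8$, and $C_1$ does
not depend on $t$ or $U$.

Fix $p$, $q$ and $w$, and put $F=(u^p,u^q,w)$. By the area formula, the
corresponding integral in \eqref{forms} equals
\[
 \int_{\mathbb R^3}\#\bigl(\mathcal E_t\cap F^{-1}(\zeta)\bigr)\,d\zeta.
\]
By Sard's theorem, for almost every $\zeta$ each point of
$\mathcal E_t\cap F^{-1}(\zeta)$ is isolated in
$\mathcal E\cap(P,F)^{-1}(t,\zeta)$. Theorem~\ref{gab}, applied to the map
$(P,F)$, bounds the number of such points independently of $t$ and
$\zeta$. Finally, $F(\mathcal E_t)$ lies in the product of
$\pi_{pq}(\Sigma_t\cap U)$ with a fixed bounded interval. This proves
\eqref{proj}.
\end{proof}

The weight takes care of the points of multiplicity three, and the
hypothesis on $\Gamma$ takes care of the others.

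\begin{proposition}\label{prop:flux}
If $\mathcal H^2(\Gamma)=0$, then
\[
 \int_{\Sigma_t}D^{1/3}|\langle X,\nu\rangle|\,d\sigma\longrightarrow0
\]
as $t\downarrow0$ through regular values of $P$.
\end{proposition}

\begin{proof}
It suffices to consider one cube $K$. Lemma~\ref{lem:proj} with $U=K$
gives
\[
 \int_{\Sigma_t\cap K}|\langle X,\nu\rangle|\,d\sigma\le C_2,
\]
with $C_2$ independent of $t$. Fix $\varepsilon>0$ and put
$U=K\cap\{D\ge\varepsilon\}$. As $t\downarrow0$, the compact sets
$U\cap\{P\le t\}$ decrease to $U\cap\{P=0\}$, which is contained in
$\Gamma$ by \eqref{Gamma}. By compactness, their images under $\pi_{pq}$
decrease to $\pi_{pq}(U\cap\{P=0\})$. This set has measure zero, since
$\pi_{pq}$ is Lipschitz. Thus $|\pi_{pq}(\Sigma_t\cap U)|\to0$, and
Lemma~\ref{lem:proj} shows that the integral over $\Sigma_t\cap U$ tends
to zero. On $K\setminus U$ we have $D<\varepsilon$. Therefore
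\[
 \limsup_{t\downarrow0}
 \int_{\Sigma_t\cap K}D^{1/3}|\langle X,\nu\rangle|\,d\sigma
 \le C_2\,\varepsilon^{1/3}.
\]
Let $\varepsilon\downarrow0$.
\end{proof}

\section{The second gap}\label{sec:gap}

We now combine Theorem~\ref{thm:point} and Proposition~\ref{prop:flux}
with Simons' identity.

\begin{theorem}\label{thm:cmc}
Let $M^4$ be a closed connected hypersurface of $\mathbb S^5$ with
constant mean curvature $H$ and constant scalar curvature, and let $S$ be
the squared norm of its trace-free second fundamental form. Suppose that
$\mathcal H^2(\Gamma)=0$. Then either $M$ is totally umbilical, or $M$ is
isoparametric with two principal curvatures of multiplicities $1$ and
$3$, or
\begin{equation}\label{cmc}
 S+\frac{\sqrt3}2\,|H|\sqrt S>9(1+H^2).
\end{equation}
\end{theorem}

\begin{proof}
Assume that $S>0$. Suppose first that $M_0$ is empty. By \eqref{Gamma},
$\Gamma=\{D>0\}$ is open, and hence it is empty. Thus three of the
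$\lambda_i$ coincide at every point. Since $\tr A=0$ and $|A|^2=S$, the
eigenvalues of $A$ are $\pm\sqrt{S/12}\,(3,-1,-1,-1)$. The sign is that of
$\tr A^3$, so it is constant, and the second alternative holds.

Suppose now that $M_0$ is nonempty and that \eqref{cmc} fails. By
\eqref{gauss}, \eqref{simons} and \eqref{okumura},
\begin{align*}
 \frac R2-\frac3{10}\frac{|\nabla A|^2}S
 &=\frac45\bigl(9(1+H^2)-S\bigr)+\frac{6H}{5S}\tr A^3\\
 &\ge\frac45\Bigl(9(1+H^2)-S-\frac{\sqrt3}2|H|\sqrt S\Bigr)\ge0.
\end{align*}
Theorem~\ref{thm:point} gives $\dv(D^{1/3}X)\ge0$ on $M_0$, with strict
inequality wherever $\nabla A\ne0$. On the other hand, the divergence
theorem and Proposition~\ref{prop:flux} give
\[
 \int_{\{P\ge t\}}\dv\bigl(D^{1/3}X\bigr)\,dV
 \le\int_{\Sigma_t}D^{1/3}|\langle X,\nu\rangle|\,d\sigma
 \longrightarrow0
\]
as $t\downarrow0$ through regular values. The left side is nonnegative and
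does not decrease as $t$ decreases. Hence it is zero, and $\nabla A=0$ on
$M_0$.

By \eqref{frame}, the principal frame is then parallel, so $M_0$ is flat.
The Gauss equation gives
\[
 (\lambda_i+H)(\lambda_j+H)=-1\qquad(i\ne j).
\]
Taking $(i,j)=(1,2)$ and $(1,3)$, we obtain $\lambda_2=\lambda_3$. This is
impossible on $M_0$, and the contradiction proves \eqref{cmc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{thm:cmc} with $H=0$. A totally umbilical minimal
hypersurface has $S=0$. A minimal isoparametric hypersurface with two
principal curvatures is a Clifford hypersurface and has $S=4$. Since
$S>4$, inequality \eqref{cmc} holds, that is, $S>9$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $d$ be the number of distinct principal curvatures. Since $d$ is
constant, so are their multiplicities. If $d=1$, then $S=0$. If $d=2$, the
equations $\tr A=0$ and $|A|^2=S$ force the principal curvatures to be
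constant, and $S=4$. If $d=3$, then $M$ is isoparametric by
Theorem~\ref{chang}. By Cartan's theorem \cite{Cartan} the three
multiplicities are then equal, which is impossible in dimension four.
If $d=4$, then $\Gamma$ is empty and the first two alternatives of
Theorem~\ref{thm:cmc} are excluded. Hence $S>9$.
\end{proof}

\begin{remark}\label{rem:hyp}
Some hypothesis on $\Gamma$ is necessary in Theorem~\ref{thm:cmc}, as the
minimal Clifford hypersurface $\mathbb S^2\times\mathbb S^2$ shows. If
$\Gamma$ contains a surface, the principal frame can wind around it, and
the limiting flux in Proposition~\ref{prop:flux} need not vanish. We have
not been able to control its sign. This boundary term is what separates
Theorem~\ref{main} from the full second gap conjecture for hypersurfaces
of $\mathbb S^5$ with four distinct principal curvatures at some point.
\end{remark}

\begin{thebibliography}{99}

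\bibitem{AdC} H. Alencar and M. do Carmo, \emph{Hypersurfaces with constant
mean curvature in spheres}, Proc. Amer. Math. Soc. \textbf{120} (1994),
1223--1229.

\bibitem{AB} S. C. de Almeida and F. G. B. Brito, \emph{Closed
3-dimensional hypersurfaces with constant mean curvature and constant
scalar curvature}, Duke Math. J. \textbf{61} (1990), 195--206.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and
subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67}
(1988), 5--42.

\bibitem{Cartan} \'E. Cartan, \emph{Sur des familles remarquables
d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques},
Math. Z. \textbf{45} (1939), 335--367.

\bibitem{Chang1} S. Chang, \emph{On minimal hypersurfaces with constant
scalar curvatures in $S^4$}, J. Differential Geom. \textbf{37} (1993),
523--534.

\bibitem{Chang2} S. Chang, \emph{On closed hypersurfaces of constant scalar
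curvatures and mean curvatures in $S^{n+1}$}, Pacific J. Math.
\textbf{165} (1994), 67--76.

\bibitem{CdCK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal
submanifolds of a sphere with second fundamental form of constant length},
in: Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem{DGW} Q. Deng, H. Gu and Q. Wei, \emph{Closed Willmore minimal
hypersurfaces with constant scalar curvature in $\mathbb S^5(1)$ are
isoparametric}, Adv. Math. \textbf{314} (2017), 278--305.

\bibitem{Derdzinski} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and
Einstein manifolds of dimension four}, Compositio Math. \textbf{49}
(1983), 405--433.

\bibitem{GL} M. J. Gursky and C. LeBrun, \emph{On Einstein manifolds of
non-negative sectional curvature}, Ann. Global Anal. Geom. \textbf{17}
(1999), 315--328.

\bibitem{Lawson} H. B. Lawson, Jr., \emph{Local rigidity theorems for
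minimal hypersurfaces}, Ann. of Math. (2) \textbf{89} (1969), 187--197.

\bibitem{LSS} T. Lusala, M. Scherfner and L. A. M. Sousa, Jr., \emph{Closed
minimal Willmore hypersurfaces of $\mathbb S^5(1)$ with constant scalar
curvature}, Asian J. Math. \textbf{9} (2005), 65--78.

\bibitem{Okumura} M. Okumura, \emph{Hypersurfaces and a pinching problem on
the second fundamental tensor}, Amer. J. Math. \textbf{96} (1974),
207--213.

\bibitem{PT} C.-K. Peng and C.-L. Terng, \emph{Minimal hypersurfaces of
spheres with constant scalar curvature}, in: Seminar on Minimal
Submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press,
1983, 177--198.

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian
manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{SY} Y. J. Suh and H. Y. Yang, \emph{The scalar curvature of minimal
hypersurfaces in a unit sphere}, Commun. Contemp. Math. \textbf{9} (2007),
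183--200.

\bibitem{TWY} Z. Tang, D. Wei and W. Yan, \emph{A sufficient condition for a
hypersurface to be isoparametric}, Tohoku Math. J. (2) \textbf{72} (2020),
493--505.

\bibitem{TY} Z. Tang and W. Yan, \emph{On the Chern conjecture for
isoparametric hypersurfaces}, Sci. China Math. \textbf{66} (2023),
143--162.

\bibitem{YC} H. Yang and Q.-M. Cheng, \emph{Chern's conjecture on minimal
hypersurfaces}, Math. Z. \textbf{227} (1998), 377--390.

\end{thebibliography}
\end{document}
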